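# Fate of the unfrustrated superfluid of hardcore bosons in a zig-zag optical superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhar *et al.* found numerically that half-filled hardcore bosons on a zig-zag chain with unfrustrated hoppings $t,t'>0$ stay superfluid up to a finite superlattice potential $\lambda$. We show that this fails at both ends of the $t'/t$ axis. For $|t'|\le t/2$ we prove an inequality between energy levels which bounds the Luttinger parameter by $K\le2$, so that an arbitrarily weak superlattice opens a gap. For $t'\gg t$, where the superlattice is a marginal perturbation, we use a hidden SU(2) symmetry of a related ladder to obtain the low-energy couplings in closed form. The system is then a Mott insulator at every $\lambda\ne0$. For $0<\lambda<4t'$ its gap is $(\lambda/4t')^{1/\mu}$ to exponential accuracy, with $\mu\propto(t/t')^{4/3}$ known explicitly. Gaps of this size would fall below the resolution of the earlier calculation. A true superfluid appears when the two legs have unequal hoppings, and we derive its phase boundary. The range of intermediate $t'/t$ is covered only by estimates.

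## I. Introduction

Optical superlattices make it possible to follow the competition between superfluidity and Mott localization in a few coupled chains. In one dimension the transition between the two is of Berezinskii–Kosterlitz–Thouless (BKT) type. Near it the gap is exponentially small, and an insulator is easily mistaken for a superfluid.

Earlier work on the square ladder illustrates this. Soft-core bosons can be driven superfluid by rung hopping [1]. Half-filled hardcore bosons are instead gapped for any rung hopping, although the gap is very small at weak coupling [2,3]. This insulator has recently been studied on more general ladders [4]. Work on the zig-zag geometry has mostly concerned frustrated hopping [5,6].

Dhar *et al.* [7] added a superlattice to the zig-zag chain and obtained its phase diagram by the density matrix renormalization group. For unfrustrated hopping they reported a superfluid (SF), which gives way to a superlattice induced Mott insulator (SLMI) only at a nonzero potential. They classified a state as gapless when its extrapolated gap was below $10^{-3}t$.

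In this paper we examine that phase boundary analytically. The Hamiltonian is

$$
H=-t\sum_i(a_i^\dagger a_{i+1}+\text{h.c.})-\sum_i t'_i\,(a_i^\dagger a_{i+2}+\text{h.c.})-\frac\lambda2\sum_i(-1)^i n_i ,\tag{1}
$$

for hardcore bosons on $L=2n$ sites, with $t>0$ and $\lambda\ge0$. The odd sites form leg 1, with hopping $t'_1=t'(1+\delta)$. The even sites form leg 2, with $t'_2=t'(1-\delta)$. We measure the particle number from half filling, $Q=N-L/2$. The model of Ref. [7] is the case $\delta=0$, up to a chemical potential, and we take $\delta=0$ unless stated otherwise.

Our main result concerns $t'\gg t$. There the unfrustrated model has no superfluid at $\lambda\neq0$, and for $0<\lambda<4t'$ its gap $G$ obeys

$$
\ln\frac{t'}{G}\simeq\frac1\mu\ln\frac{4t'}{\lambda},\qquad
\mu=0.345\Big(\frac t{t'}\Big)^{4/3}\Big[1-\Big(\frac{\lambda}{4t'}\Big)^2\Big]^{-1/3}.\tag{2}
$$

The relative error vanishes as $t/t'\to0$. With slightly unequal legs, the superfluid occupies the region

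$$
\delta^2\ge\mu\,\frac{4t'+\lambda}{4t'-\lambda}.\tag{3}
$$

For $|t'|\le t/2$ we show, by a different argument, that the superfluid does not survive an infinitesimal $\lambda$.

The lemma and the two theorems below are rigorous statements about finite rings. Their translation into phases uses standard Luttinger liquid and BKT theory. Equations (2) and (3) come from a controlled field-theoretic expansion and are not mathematical theorems.

Section II sets out the method, Sec. III contains the results, and Sec. IV concludes.

## II. Method of calculation

We use the level spectroscopy of Nomura and Kitazawa [8]. Close the chain into a ring and multiply every bond that passes between sites $L$ and $1$ by $\zeta=\pm1$. Call the resulting Hamiltonian $H_\zeta$. Let $E_+(Q)$ be the lowest eigenvalue of $H_+$ at given $Q$, and let $E_-$ be the lowest eigenvalue of $H_-$.

With one boson per unit cell, the low-energy theory is [9]

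$$
H_{\rm eff}=\frac{v}{2\pi}\int dx\Big[K(\partial\theta)^2+\frac1K(\partial\phi)^2+y_\perp\cos2\phi\Big].\tag{4}
$$

Here $\theta$ is the phase and $-\partial\phi/\pi$ is the density. Exponentials are normalized to have unit two-point amplitude, and $\cos2\phi$ has scaling dimension $K$. On a ring of length $\ell$ with $y_\perp=0$, in the particle-hole symmetric cases considered below,

$$
E_+(2)-E_+(0)\simeq\frac{2\pi v}{\ell}\,\frac1K,\qquad E_--E_+(0)\simeq\frac{2\pi v}{\ell}\,\frac K4 .\tag{5}
$$

Near $K=2$ we set $y_\parallel=K-2$. The flow equations are

$$
\frac{dy_\parallel}{dl}=-y_\perp^2,\qquad \frac{dy_\perp}{dl}=-y_\parallel y_\perp .\tag{6}
$$

For $y_\perp\neq0$ the system is superfluid exactly when $y_\parallel\ge|y_\perp|$. In units of $2\pi v/\ell$, the lowest $Q=2$ periodic level and the two lowest $Q=0$ antiperiodic levels lie at [8]

$$
\frac12-\frac{y_\parallel}4\qquad\text{and}\qquad\frac12+\frac{y_\parallel}4\pm\frac{y_\perp}2 .\tag{7}
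$$

To determine the couplings we embed Eq. (1) in a family of ladders. With $b_{1,j}=a_{2j-1}$ and $b_{2,j}=a_{2j}$, replace the $t$ term by

$$
H_\perp=-\sum_j\sum_{r=-1}^{1}J_r\,(b_{1,j}^\dagger b_{2,j+r}+\text{h.c.}).\tag{8}
$$

The zig-zag has $J_0=J_{-1}=t$ and $J_1=0$. We call a ladder *symmetric* if $J_1=J_{-1}$ and $\delta=0$.

Kitazawa, Hijii and Nomura discovered a hidden SU(2) symmetry of the spin-1 XY chain and of the XY ladder [10]. We need it in the presence of $\lambda$ and of diagonal bonds, so we include a proof. Let $d_j^\dagger=b_{1,j}^\dagger b_{2,j}^\dagger$. Let $P_j=+1$ if rung $j$ holds exactly one boson, and $P_j=-1$ otherwise. Define

$$
S^+=\sum_{j=1}^nP_1\cdots P_{j-1}\,d_j^\dagger,\qquad S^-=(S^+)^\dagger .
$$

Every $P_l$ commutes with every $d_j$, so $[S^+,S^-]=Q$.

**Lemma.** *For a symmetric ladder with $n\ge3$ and any $\lambda$, one has $H_{-\zeta}S^\pm=S^\pm H_\zeta$ on states of even $Q$. In particular, $E_+(2)$ is an eigenvalue of $H_-$ at $Q=0$.*

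*Proof.* The $J_0$ and $\lambda$ terms act only on singly occupied rungs, so they commute with all $P_j$ and $d_j^\dagger$. The hopping between rungs $j$ and $j+1$ is

$$
h=-\sum_{\alpha\beta}T_{\alpha\beta}(b_{\alpha,j}^\dagger b_{\beta,j+1}+\text{h.c.}),
$$

with $T_{11}=T_{22}=t'$ and $T_{12}=T_{21}=J_1$. Write $\bar\alpha=3-\alpha$. On a single rung,

$$
[b_\alpha,d^\dagger]=Pb_{\bar\alpha}^\dagger,\quad\{b_\alpha,d^\dagger\}=b_{\bar\alpha}^\dagger,\quad b_\alpha^\dagger d^\dagger=d^\dagger b_\alpha^\dagger=0,\quad\{P,b_\alpha\}=0 .
$$

These relations give

$$
[h,\,d_j^\dagger+P_jd_{j+1}^\dagger]=-P_j\sum_{\alpha\beta}(T_{\bar\alpha\beta}-T_{\alpha\bar\beta})\,b_{\alpha,j}^\dagger b_{\beta,j+1}^\dagger=0 .\tag{9}
$$

For $j<n$, every other term of $S^+$ contains both or neither of $P_j$ and $P_{j+1}$, and so commutes with $h$.

The closing bond $h'$, from rung $n$ to rung 1, anticommutes with the terms $1<j<n$ of $S^+$. Since $\prod_jP_j=(-1)^Q=1$ and $P_nd_n^\dagger=-d_n^\dagger$, the two remaining terms add up to $d_1^\dagger-d_n^\dagger$. Multiplying Eq. (9) for this bond by $P_n$ gives $\{h',d_1^\dagger-d_n^\dagger\}=0$. This proves the intertwining relation.

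Finally, $\|S^-\psi\|^2=\|S^+\psi\|^2+2\|\psi\|^2>0$ for any state $\psi$ with $Q=2$. ∎

## III. Results

At $\lambda=0$, translation by one site forbids the cosine in Eq. (4), and the superlattice generates it with $y_\perp\propto\lambda$. A superfluid that withstands a finite potential therefore needs $K>2$ at $\lambda=0$. At $t'=0$ the bosons map to free fermions and $K=1$. As $t'/t\to\infty$, two chains with $K=1$ each lock their phases, and $K\to2$. This limit is marginal, so the phase diagram at large $t'$ is decided by corrections to it.

### A. Positive $t'$ case

#### 1. Small $t'$

**Theorem 1.** *Let $\lambda=0$, $|\delta|\le1$, $|t'|\le t/2$ and $L\ge6$. Then $E_-\le E_+(2)$, with strict inequality if $|t'|<t/2$.*

The proof uses a dimer basis, which Nakamura introduced to remove the sign problem of frustrated chains [11]. It ends with the standard comparison of a matrix with its sign-free counterpart (see Ref. [12] for a recent use). Here it is the *antiperiodic* ring that is sign-free in the relevant sector.

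*Proof.* In terms of Pauli matrices, $a_i^\dagger a_l+\text{h.c.}=(X_iX_l+Y_iY_l)/2$. Define

$$
u_j=X_{2j-1}X_{2j},\quad w_j=Y_{2j-1}Y_{2j},\quad U_j=X_{2j}X_{2j+1},\quad W_j=Y_{2j}Y_{2j+1}.
$$

The operator $U_j$ anticommutes with $w_j$ and $w_{j+1}$, and $W_j$ anticommutes with $u_j$ and $u_{j+1}$. All other pairs commute. With $\zeta_n=\zeta$ and $\zeta_j=1$ for $j<n$,

$$
2H_\zeta=-t\sum_j(u_j+w_j)-\sum_j\zeta_j\Big[U_j(t+t_1'u_j+t_2'u_{j+1})+W_j(t+t_1'w_j+t_2'w_{j+1})\Big].\tag{10}
$$

The products

$$
\mathcal X=\prod_iX_i=\prod_ju_j=\prod_jU_j,\qquad \mathcal Y=\prod_iY_i=\prod_jw_j=\prod_jW_j
$$

are conserved, and $\mathcal{XY}=(-1)^Q$.

Consider the sector $\mathcal X=\mathcal Y=-1$, which has dimension $4^{n-1}$. Choose in it a joint eigenvector $\omega$ of all the $u_j$ and $w_j$. The vectors $\prod_{j<n}U_j^{p_j}W_j^{q_j}\,\omega$, with $p_j,q_j\in\{0,1\}$, have distinct sets of eigenvalues and form an orthonormal basis.

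In this basis $U_j$ and $W_j$ are permutation matrices for $j<n$. The operators $U_n=-U_1\cdots U_{n-1}$ and $W_n=-W_1\cdots W_{n-1}$ are *minus* permutation matrices. The factors multiplying $U_j$ and $W_j$ in Eq. (10) are diagonal and are at least $t-2|t'|\ge0$. For $n\ge3$, the $2n$ flips send a basis vector to different basis vectors.

Hence all off-diagonal elements of $H_-$ are nonpositive. The matrix $H_+$ has the same diagonal, and its off-diagonal elements have the same moduli. Replacing the components of the lowest eigenvector $\psi$ of $H_+$ in this sector by their absolute values shows that $E_-$ is at most the energy of $\psi$.

For $|t'|<t/2$, equality would force $\psi$ to have no zero component, by the Perron–Frobenius theorem. Its sign would have to be preserved by the permutations $U_1,\dots,U_{n-1}$ and reversed by their product. This is impossible.

Finally, let $\psi_2$ be the $Q=2$ ground state of $H_+$. Since $\mathcal X$ reverses $Q$, the vector $(1-\mathcal X)\psi_2$ is nonzero. It has energy $E_+(2)$ and lies in the sector $\mathcal X=\mathcal Y=-1$. The energy of $\psi$ is therefore at most $E_+(2)$. ∎

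By Eq. (5), Theorem 1 gives $K/4\le1/K$, that is,

$$
K\le2\qquad(\lambda=0,\ |t'|\le t/2).\tag{11}
$$

If $K<2$, the superlattice is relevant and $G\propto\lambda^{1/(2-K)}$. If $K=2$, then $y_\perp\propto\lambda$ exceeds $y_\parallel=O(\lambda^2)$, and a gap still opens. Barring an accidental zero of the amplitude of $\cos2\phi$ in the staggered density, the critical potential is zero throughout this range.

#### 2. Large $t'$

We treat the whole family (8) with $J_r\ge0$. Let

$$
J=\sum_rJ_r,\qquad \hat J(q)=\sum_rJ_re^{iqr},
$$

and let $\sigma^2$ be the variance of $r$ under the weights $J_r/J$. Lengths are in units of the spacing along a leg. The plan is to find how the couplings depend on the *shape* of $J_r$ at fixed $J$, and then to fix the remaining constants with the Lemma.

**Decoupled legs.** For $J=0$ and $\lambda<4t'$ the legs are free-fermion chains with Fermi momenta $k$ and $\pi-k$, where

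$$
c\equiv\cos k=\lambda/4t',\qquad v=2t'\sin k .
$$

On each leg,

$$
b_\alpha\simeq e^{i\theta_\alpha}\big[A_0+A_1\big(e^{2i(k_\alpha x-\phi_\alpha)}+\text{c.c.}\big)+\dots\big].
$$

The exact asymptotics $\langle b_0^\dagger b_r\rangle\simeq A_0^2\,r^{-1/2}$ of the XX chain [13] give $A_0^2=0.29418\sqrt{\sin k}$. The total mode, $\theta=(\theta_1+\theta_2)/2$ and $\phi=\phi_1+\phi_2$, has $K=2$.

**Phase locking.** The leading part of $H_\perp$ is $-2JA_0^2\cos\vartheta$, where $\vartheta=\theta_1-\theta_2$. It has dimension $1/2$ and makes the relative mode massive. With $g=JA_0^2/v$, the exact sine-Gordon results for the soliton mass $M$ and the energy density $e$ are [14]

$$
g=\frac{\Gamma(1/4)}{\pi\Gamma(3/4)}\left[\frac{\sqrt\pi\,\Gamma(2/3)}{2\Gamma(1/6)}\,M\right]^{3/2},\qquad e=-\frac{vM^2}{4\sqrt3}.\tag{12}
$$

Thus $M=4.828\,g^{2/3}$. We shall need

$$
\epsilon\equiv2JA_0^2\langle\cos\vartheta\rangle=-J\frac{\partial e}{\partial J}=\frac{vM^2}{3\sqrt3},\qquad
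\kappa\equiv\frac{\pi\epsilon}{2v}=\frac{\pi M^2}{6\sqrt3}.\tag{13}
$$

The expansion is controlled when $M\ll\sin k$, that is, when $J\ll t'\sin^2k$.

**Dependence on the shape.** An operator of dimension $\Delta$ with a coefficient of order $J$ contributes $O(JM^{\Delta-2})=O(M^{\Delta-1/2})$ to the couplings at the scale $1/M$. Terms generated at second order in $J$ on the lattice scale are $O(J^2)=O(M^3)$. To order $M^2$ we therefore need only the operators in $H_\perp$ with $\Delta\le5/2$.

The two factors in $b_1^\dagger b_2$ belong to independent theories, so their product can be Taylor expanded without singular terms. We shift the continuum coordinate of leg 2 so that the mean of $r$ vanishes, which removes the first-order gradient term. Only two shape-dependent terms remain.

The first comes from the smooth parts of the two fields. Up to a total derivative it is

$$
\frac{J\sigma^2}2\big(\partial b_1^\dagger\,\partial b_2+\text{h.c.}\big)\simeq J\sigma^2A_0^2\Big[(\partial\theta)^2-\frac14(\partial\vartheta)^2\Big]\cos\vartheta .
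$$

The $(\partial\vartheta)^2$ part involves only the massive mode and affects $y_\parallel$ and $y_\perp$ at higher order. Averaging the other part over $\vartheta$ gives $(\epsilon\sigma^2/2)(\partial\theta)^2$. This raises $vK$ by $\pi\epsilon\sigma^2$ at fixed $v/K$, so it raises $K$ by $\kappa\sigma^2$.

The second comes from the $A_1$ terms. The wave vectors $2k$ and $2(\pi-k)$ add up to $2\pi$, so their product contains $\cos\vartheta\cos2\phi$, with an amplitude proportional to $|\hat J(2k)|$. A constant phase can be absorbed into $\phi$.

At the scale $1/M$ we therefore have

$$
y_\parallel=y_0+\kappa\sigma^2,\qquad|y_\perp|=\gamma\,\frac{|\hat J(2k)|}{J},\tag{14}
$$

with corrections of order $M^3$, up to logarithms. The constants $y_0$ and $\gamma\ge0$ depend on $J$, $t'$ and $\lambda$, but not on the shape. In particular, $y_0$ contains all effects of band curvature and of density transfer between the legs. We do not need to compute these effects.

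**Use of the symmetry.** For a symmetric ladder, $\sigma^2=2J_1/J$ and $\hat J(2k)/J=1-2\sigma^2\sin^2k$. Take a ring with $nM\gg1$ and $M^2\ln n\ll1$, so that Eq. (7) applies with the couplings (14). By the Lemma, the $Q=2$ level coincides with one of the two antiperiodic levels. This requires $|y_\parallel|=|y_\perp|$, and so

$$
(y_0+\kappa\sigma^2)^2=\gamma^2(1-2\sigma^2\sin^2k)^2
$$

for a whole interval of $\sigma^2$. Comparing coefficients and using $\kappa>0$ gives

$$
\gamma=\frac{\kappa}{2\sin^2k},\qquad y_0=-\gamma .\tag{15}
$$

The value of $\gamma$ can be checked independently. At $k=\pi/2$, the oscillating correction to $\langle b_0^\dagger b_r\rangle$ has relative magnitude $1/(8r^2)$ [13], so $|A_1|^2=A_0^2/16$. The coefficient of $\cos2\phi$ is then $(\epsilon/8)|\hat J(2k)|/J$. Comparison with Eq. (4) gives $\gamma=\pi\epsilon/4v=\kappa/2$, as in Eq. (15).

**The zig-zag.** Here $J=2t$, $\sigma^2=1/4$ and $|\hat J(2k)|/J=c$. Define $\mu=\kappa/4$. Equation (12) gives $M=2.135\,(t/t')^{2/3}(\sin k)^{-1/3}$, so $\mu$ has the value quoted in Eq. (2). The couplings are

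$$
y_\parallel=-\mu\,\frac{1+c^2}{1-c^2},\qquad|y_\perp|=\mu\,\frac{2c}{1-c^2}.\tag{16}
$$

Translation by one site makes $y_\perp$ odd in $\lambda$, corrections included. The relative error in Eq. (16) therefore stays small as $\lambda\to0$.

At $\lambda=0$,

$$
K\simeq2-0.345\,(t/t')^{4/3},\tag{17}
$$

so the marginal value is approached from below. For $0<\lambda<4t'$ we have $y_\parallel<0$ and $y_\perp\ne0$, and the flow runs to strong coupling. The cosine has one minimum per period of $\phi$, so no symmetry is broken. This phase is the SLMI.

The flow (6) conserves $y_\parallel^2-y_\perp^2$, which equals $\mu^2$ by Eq. (16). Strong coupling is reached at

$$
l^*=\int_{|y_\parallel|}^\infty\frac{dy}{y^2-\mu^2}=\frac1{2\mu}\ln\frac{|y_\parallel|+\mu}{|y_\parallel|-\mu}=\frac1\mu\ln\frac1c .
$$

The gap is $G\sim vMe^{-l^*}$, which gives Eq. (2). At small $\lambda$ this reduces to the expected law $G\propto\lambda^{1/(2-K)}$.

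The same calculation applies to the square ladder with rung hopping $t_\perp$ and $\lambda=0$. There $\sigma^2=0$ and $l^*=2/\kappa$, so

$$
\ln(t'/G)\simeq3.66\,(t'/t_\perp)^{4/3}.
$$

This replaces the form $G\propto\exp(-at'/t_\perp)$ that Ref. [2] inferred from a numerical solution of the flow equations.

#### 3. The region $\lambda\approx4t'$

For $\lambda-4t'\gg t$ the system is a weakly perturbed band insulator. In the remaining window, $|\lambda-4t'|\lesssim t$, the couplings (16) are not small.

In this window leg 1 carries dilute bosons and leg 2 carries dilute holes, on a length scale $\sqrt{t'/t}\gg1$. The shape of $J_r$ then drops out. The zig-zag has the same continuum limit as a symmetric ladder with $J=2t$, for which the following result holds at any coupling. Its proof is an application of Lieb's spin-reflection positivity [15].

**Theorem 2.** *For a symmetric ladder with $J_0>2|J_1|$, $n\ge3$ and any $\lambda$, the ground state $\Omega$ of $H_-$ is unique and satisfies $S^+\Omega=0$. Moreover, $E_-<E_+(2)$.*

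*Proof.* Make a particle-hole transformation on leg 2, and regard a state as a matrix $\Psi$ whose rows and columns label the occupations of the two legs. The couplings between the legs form a real symmetric $n\times n$ matrix $\mathsf J$, which is positive definite by diagonal dominance. Let $C_m=\sum_j(\mathsf J^{1/2})_{mj}b_j$, and let $h_0$ be the real Hamiltonian of one leg. Up to a constant,

$$
H_-\Psi=h_0\Psi+\Psi h_0-\sum_m\big(C_m^\dagger\Psi C_m+C_m\Psi C_m^\dagger\big).\tag{18}
$$

By the Trotter formula, $e^{-\tau H_-}$ maps positive semidefinite matrices to positive semidefinite matrices. Such matrices span the Hilbert space, so taking $\tau\to\infty$ produces a nonzero ground state $\Omega\ge0$.

If $\Omega z=0$, the expectation value of Eq. (18) in $z$ shows that $\Omega C_mz=\Omega C_m^\dagger z=0$. The kernel of $\Omega$ is thus invariant under all $b_j$ and $b_j^\dagger$, and must be trivial. So every nonzero positive semidefinite ground state is positive definite.

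The ground space is spanned by Hermitian matrices. If one of them, $\Psi$, were independent of $\Omega$, some real combination $\Omega-s\Psi$ would be nonzero, positive semidefinite and singular. Hence $\Omega$ is unique.

Since $\operatorname{Tr}\Omega>0$, the state $\Omega$ overlaps the identity matrix. In the original variables this matrix is $\prod_j(b_{1,j}^\dagger+b_{2,j}^\dagger)|0\rangle$, which has $Q=0$ and is annihilated by $S^+$. Uniqueness and the Lemma make $\Omega$ an eigenvector of $Q$ and of $S^-S^+$, and the overlap shows that both eigenvalues are zero.

If $\psi_2$ is the $Q=2$ ground state of $H_+$, then $S^-\psi_2$ is an eigenvector of $H_-$ with energy $E_+(2)$. It is orthogonal to $\Omega$, so $E_-<E_+(2)$. ∎

The Lemma confines a superfluid symmetric ladder to the line $y_\parallel=|y_\perp|$. On that line Eq. (7) makes the lowest antiperiodic level equal to the $Q=2$ level, which Theorem 2 forbids. Apart from an accidental zero of the marginal coupling, the window is therefore insulating as well. Theorem 2 also confirms the negative sign of $y_0$ in Eq. (15), on which Eqs. (16) and (17) depend.

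#### 4. Unequal legs

For $\delta\ne0$ the Fermi momenta are unchanged, while the velocities become $v(1\pm\delta)$. Once the phases are locked, the stiffnesses of the two legs add, and so do their compressibilities. This gives

$$
K=\sqrt{(v_1+v_2)\big(v_1^{-1}+v_2^{-1}\big)}=\frac2{\sqrt{1-\delta^2}}\simeq2+\delta^2 .
$$

For $|\delta|=O(M)$, cross terms with the couplings (16) are $O(M^3)$. We may therefore add $\delta^2$ to $y_\parallel$. The condition $y_\parallel\ge|y_\perp|$ becomes

$$
\delta^2\ge\mu\,\frac{(1+c)^2}{1-c^2},
$$

which is Eq. (3). An SF–SLMI transition at nonzero $\lambda$ thus exists at large $t'$, but only when the asymmetry exceeds $|\delta|=0.587\,(t/t')^{2/3}$.

#### 5. Intermediate $t'$ and the numerical phase boundary

Neither of our arguments is controlled for $t'$ between $t/2$ and several times $t$. We can offer two estimates, which are not proofs.

First, the mean-field energy per site at density $1/2+m$ and phase gradient $q$ is $-2(1/4-m^2)(t\cos q+t'\cos2q)$. Its second derivatives give

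$$
K\approx\pi\sqrt{\frac{t+4t'}{8(t+t')}} .
$$

This overestimates both exact limits, $K=1$ and $K=2$, by 11%. Even so, it stays below 2 up to $t'=2.96\,t$, where Eq. (17) gives $K\approx1.92$. We therefore expect $K<2$ for every finite $t'$.

Second, for $\lambda=0.5\,t$, Ref. [7] places the transition at $t'=1.21\,t$. Extrapolating Eq. (2) to this point gives $\mu\approx0.27$ and $c^{1/\mu}\approx2\times10^{-4}$. With a prefactor of the order of the leg bandwidth $4t'$, the gap is about $10^{-3}t$, the threshold used there to declare the system gapless. The corresponding correlation length is several thousand sites, while the largest system had 300. The reported boundary is thus consistent with a contour of constant gap inside the SLMI.

### B. Negative $t'$ case

Theorem 1 holds for either sign of $t'$. Its range includes the entire frustrated superfluid of Refs. [5,7], which ends near $t'=-0.33\,t$. Equation (11) therefore confirms that this superfluid is unstable to the superlattice.

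We have no new result on the transition from the bond-ordered phase to the SLMI. The nonzero charge gap found there in Ref. [7] does not by itself indicate a first-order transition, because the soft mode can be neutral. Field theory predicts an Ising transition of this kind [16], and one has been found numerically in the Heisenberg version of the model [17]. Our large-$t'$ expansion does not extend to $t'<0$, where the effective $J$ vanishes.

## IV. Conclusions

We have reexamined the SF–SLMI boundary of half-filled hardcore bosons in a zig-zag superlattice. For $|t'|\le t/2$, a rigorous level inequality gives $K\le2$, and the critical potential is zero. For $t'\gg t$, the Luttinger parameter approaches 2 from below and every $\lambda\ne0$ gives an insulator, with the gap (2) for $\lambda<4t'$. The superfluid region of Ref. [7] therefore does not extend to large $t'$ at any fixed $\lambda>0$.

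A superfluid that survives the superlattice does exist when the leg hoppings differ, and Eq. (3) gives its boundary at large $t'$.

We have not excluded a bounded superfluid pocket for equal legs at intermediate $t'/t$, although our estimates argue against one. Comparing $E_-$ with $E_+(2)$ on small rings would test this far more sensitively than extrapolating the gap.

## References

[1] P. Donohue and T. Giamarchi, Phys. Rev. B **63**, 180508 (2001).

[2] F. Crépin, N. Laflorencie, G. Roux, and P. Simon, Phys. Rev. B **84**, 054517 (2011).

[3] J. Carrasquilla, F. Becca, and M. Fabrizio, arXiv:1102.3339.

[4] L. Carfora, C. W. Duncan, S. Kuhr, and P. Kirton, arXiv:2602.17427.

[5] T. Mishra, R. V. Pai, S. Mukerjee, and A. Paramekanti, arXiv:1210.7323.

[6] S. Greschner and T. Mishra, arXiv:1903.01766.

[7] A. Dhar, T. Mishra, R. V. Pai, S. Mukerjee, and B. P. Das, *Hardcore bosons in a zig-zag optical superlattice*, Phys. Rev. A **88**, 053625 (2013).

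[8] K. Nomura and A. Kitazawa, J. Phys. A **31**, 7341 (1998).

[9] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).

[10] A. Kitazawa, K. Hijii, and K. Nomura, J. Phys. A **36**, L351 (2003); K. Hijii, A. Kitazawa, and K. Nomura, Phys. Rev. B **72**, 014449 (2005).

[11] T. Nakamura, Phys. Rev. B **57**, R3197 (1998).

[12] T. Grover, arXiv:2611.07400.

[13] B. M. McCoy, Phys. Rev. **173**, 531 (1968); A. A. Ovchinnikov, Phys. Lett. A **366**, 357 (2007).

[14] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995).

[15] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[16] G. Delfino and G. Mussardo, Nucl. Phys. B **516**, 675 (1998); M. Fabrizio, A. O. Gogolin, and A. A. Nersesyan, Nucl. Phys. B **580**, 647 (2000).

[17] H. Otsuka, arXiv:cond-mat/0301316.
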